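\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ncr}{N_{\mathrm{cr}}}
\newcommand{\Nodd}{N_{\mathrm{odd}}}

\title{Non-Abelian Spin Counting Beyond Parity: Exact and Unbounded Finite-Time Chern Numbers}
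\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spin that is rotated about two different axes by the jumps of a Markov process defines a finite-time Chern number $C_T$ over the torus of rotation angles. Du expressed $C_T\bmod2$ through current-parity statistics, under a nonvanishing hypothesis, and found numerically that $C_T$ alternates between $0$ and $-1$ in a five-state figure-eight network. We show that, for every network and without that hypothesis, four winding numbers determine $C_T\bmod4$, and that this modulus is optimal. Our main result determines the integer itself whenever successive rotation axes are chosen by a fair coin. It gives $C_T$, and all gap closings, explicitly in terms of the Lee--Yang zeros of the ordinary counting function. The formula applies at all times to the stationary five-state network with unit forward rates and no reverse jumps. For that network we prove that the parity of $C_T$ changes infinitely often, that infinitely many transitions occur away from the reflection-fixed circles, and that $C_T=-cT+O(T^{2/3})$ with an explicit constant $c\approx0.43$. A fixed stationary process on five states therefore visits infinitely many topological sectors.
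\end{abstract}

\section{Introduction}

Full counting statistics encodes the fluctuations of an integrated current $Q$ in the generating function $\E[z^Q]$ \cite{LLL,BN}. The complex zeros of this function are dynamical counterparts of Lee--Yang zeros \cite{FG,YT}, and the parity point $z=-1$ is associated with topological changes in current statistics \cite{CS,RS}. Since scalar weights commute, such a function does not register the order of events.

Du \cite{Du}, developing an example proposed by Sinitsyn, replaced the weights of two currents $Q_1,Q_2$ by rotations $R_x(\alpha)$ and $R_y(\theta)$ of an auxiliary spin. If the mean spin $m_T=(X_T,Y_T,Z_T)$ has no zero on the torus of angles, its direction has a degree $C_T$. The main theorem of \cite{Du} expresses $C_T\bmod 2$ through Stiefel--Whitney classes and deduces
\begin{equation}
(-1)^{C_T}=\sgn\bigl[Z_T(0,0)Z_T(0,\pi)Z_T(\pi,0)Z_T(\pi,\pi)\bigr],
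\label{eq:parity}
\end{equation}
provided that $X_T(0,\theta)$ and $X_T(\pi,\theta)$ have no zeros for $0<\theta<\pi$. The four factors are the parity statistics $\E[(-1)^{\eta_1Q_1+\eta_2Q_2}]$ with $\eta_1,\eta_2\in\{0,1\}$. The integer $C_T$ was computed there numerically, for one five-state network and $T\le14$. It took the successive values $0,-1,0,-1,0$, and every gap closing lay at $(\pi,\pi)$.

Symmetry congruences for Chern numbers are well established. Inversion eigenvalues determine the parity \cite{HPB}, and the eigenvalues of an $n$-fold rotation determine the residue modulo $n$ \cite{FGB}. In particular, \eqref{eq:parity} can be read as an instance of the inversion formula. Schulte classified maps $\T^2\to\Sph^2$ with one reflection symmetry by their total degree and their degrees on the fixed circles \cite{Schulte}, and general congruences for equivariant degrees are treated in \cite{KB}. Mixed-state Chern numbers that change when the polarization vanishes also occur in dissipative quantum systems \cite{BZD}. None of these results determines the integer for a spin counter, or decides whether it stays bounded in time.

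Our main result does both for a class of processes that we call fair counters. In a fair counter the spin undergoes a random number $N_T$ of rotations, each independently $R_x(\alpha)$ or $R_y(\theta)$ with probability $\frac12$. List the negative zeros of $f_T(z)=\E[z^{N_T}]$ as $-x_1\ge-x_2\ge\cdots$. We prove that
\begin{equation}
C_T=-\varepsilon-4\Ncr-4\Nodd.
\label{eq:main}
\end{equation}
Here $\varepsilon\in\{0,1\}$ records the sign of $f_T(-1)$, and $\Ncr$ counts the conjugate pairs of zeros in a fixed crescent. The last term counts the indices $i$ for which an odd number of indices $j>i$ satisfy $(1+3x_i)(1+3x_j)<4$. The parity formula detects only the first of the three terms.

The five-state network of \cite{Du} is a fair counter when its forward rates equal $1$ and its reverse rates vanish. Formula \eqref{eq:main} then reduces the long-time behavior to an equidistribution problem, whose solution is
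\begin{equation}
C_T=-\frac2\pi\sqrt{2r_*+3r_*^2}\;T+O(T^{2/3}),
\qquad r_*(1+2r_*)^2=\frac13,\quad r_*>0.
\label{eq:growth}
\end{equation}

The argument proceeds in three stages. Section~\ref{sec:mod4} determines $C_T\bmod4$ for an arbitrary network, with no fourfold symmetry assumed. Section~\ref{sec:fair} proves \eqref{eq:main}. Section~\ref{sec:long} proves \eqref{eq:growth} and gives two consequences for nonzero reverse rates.

\section{Markov networks and the spin counter}
\label{sec:model}

Consider a continuous-time Markov chain on a finite directed graph, with parallel edges allowed and any initial distribution. Let $k_{\max}$ be its largest escape rate. Each edge carries one of $R_x(\pm\alpha)$, $R_y(\pm\theta)$ or the identity, where
\[
R_x(\alpha)=\begin{pmatrix}1&0&0\\0&\cos\alpha&-\sin\alpha\\0&\sin\alpha&\cos\alpha\end{pmatrix},
\qquad
R_y(\theta)=\begin{pmatrix}\cos\theta&0&\sin\theta\\0&1&0\\-\sin\theta&0&\cos\theta\end{pmatrix}.
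\]
The spin starts at $e_z$, and each jump applies the rotation of its edge. The net numbers of $x$ and $y$ rotations up to time $T$ are $Q_1$ and $Q_2$, and the mean spin is $m_T(\alpha,\theta)$.

As in \cite{Du}, the state-resolved means $g_i$ obey a linear equation $\dot g=\mathbb Lg$ with $g_i(0)=p_i(0)e_z$ and $m_T=\sum_ig_i(T)$. The block matrix $\mathbb L$ is obtained from the Markov generator by multiplying each jump term by its rotation. Hence $m_T$ is analytic in the time, the angles and the rates.

We say that the \emph{gap is open} if $m_T$ has no zero on $\T^2$, and otherwise call $T$ \emph{critical}. For an open gap, put $n_T=m_T/\|m_T\|$ and
\begin{equation}
C_T=\frac1{4\pi}\int_{\T^2}n_T\cdot(\partial_\alpha n_T\times\partial_\theta n_T)\,\dd\alpha\,\dd\theta .
\label{eq:degree}
\end{equation}
This is the Chern number of the dominant eigenline of the averaged spin state.

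Our principal example is the figure-eight network of \cite{Du}, with cycles
\[
A:0\to1\to2\to0,\qquad B:0\to3\to4\to0 .
\]
The edges of $A$ have forward and reverse rates $k_{1,\pm}$, and those of $B$ have rates $k_{2,\pm}$. The jump $2\to0$ applies $R_x(\alpha)$, the jump $4\to0$ applies $R_y(\theta)$, and their reversals apply the inverses. We always start this network in the uniform distribution, which is stationary. The \emph{one-way network} is the case $k_{1,+}=k_{2,+}=1$, $k_{1,-}=k_{2,-}=0$.

\section{Reflection symmetry and the Chern number modulo four}
\label{sec:mod4}

Conjugation by $\diag(1,-1,1)$ inverts $R_x$ and fixes $R_y$, while conjugation by $\diag(-1,1,1)$ does the opposite. Both matrices fix $e_z$. This gives the reflection relations of \cite{Du} for every network:
\begin{equation}
m_T(-\alpha,\theta)=(X_T,-Y_T,Z_T)(\alpha,\theta),
\qquad
m_T(\alpha,-\theta)=(-X_T,Y_T,Z_T)(\alpha,\theta).
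\label{eq:reflections}
\end{equation}
Suppose that the gap is open, and let $c\in\{0,\pi\}$. On the circle $\theta=c$ we have $X_T=0$, so $n_T=R_x(\phi)e_z$ with $\phi=\arg(Z_T-\ii Y_T)$. On the circle $\alpha=c$ we have $n_T=R_y(\psi)e_z$ with $\psi=\arg(Z_T+\ii X_T)$. Using continuous arguments, define
\[
\mu_c=\frac1\pi\bigl[\phi\bigr]_{\alpha=0}^{\alpha=\pi},
\qquad
\nu_c=\frac1\pi\bigl[\psi\bigr]_{\theta=0}^{\theta=\pi}.
\]
These are integers because $n_T=\pm e_z$ on $\{0,\pi\}^2$. By \eqref{eq:reflections} they are the winding numbers of $n_T$ along the four full circles.

\begin{theorem}[Chern--winding correspondence]
\label{thm:mod4}
For every network and every time with an open gap, the identity
\begin{equation}
\qk^{\,C_T}=\qj^{-\nu_0}\,\qi^{-\mu_\pi}\,\qj^{\,\nu_\pi}\,\qi^{\,\mu_0}
\label{eq:quaternion}
\end{equation}
holds in the quaternion group $\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. Thus the four winding numbers determine $C_T\bmod4$, and \eqref{eq:parity} holds with no further hypothesis.
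\end{theorem}

\begin{proof}
Each symmetry in \eqref{eq:reflections} reverses the orientation of both the torus and the sphere. It therefore preserves the integrand of \eqref{eq:degree}, and the square $S=[0,\pi]^2$ has signed image area $\pi C_T$.

Identify $e_x,e_y,e_z$ with $\qi,\qj,\qk$. Since $S$ is contractible, we can write $n_T=q\qk q^{-1}$ with a smooth unit quaternion $q$ on $S$ and $q(0,0)=1$. Put $q^{-1}\dd q=\frac12(\eta_1\qi+\eta_2\qj+\eta_3\qk)$. Then $\dd n_T=q(\eta_2\qi-\eta_1\qj)q^{-1}$, so the area form pulls back to $\eta_1\wedge\eta_2$. By the Maurer--Cartan equation this equals $-\dd\eta_3$, and hence $\oint_{\partial S}\eta_3=-\pi C_T$.

Call a lift of $n_T$ along $\partial S$ horizontal if its form $\eta_3$ vanishes. Every lift can be written as $qe^{\qk\chi/2}$, and it is horizontal exactly when $\dd\chi=-\eta_3$. The horizontal lift that starts at $1$ thus ends at $e^{\qk\pi C_T/2}=\qk^{C_T}$.

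On a side where $n_T=R_x(\phi)e_z$, left multiplication of the initial value by $e^{\qi(\phi-\phi_0)/2}$ gives a lift, where $\phi_0$ is the initial angle. Its form $\eta_3$ is $(e_x\cdot n_T)\dd\phi=0$, so it is horizontal. The same holds with $\qj$ and $\psi$ on the other two sides. Going counterclockwise from the origin, the four sides therefore multiply the lift on the left by $\qi^{\mu_0}$, $\qj^{\nu_\pi}$, $\qi^{-\mu_\pi}$ and $\qj^{-\nu_0}$. This proves \eqref{eq:quaternion}.

Finally, the homomorphism $\qi\mapsto1$, $\qj\mapsto-1$ gives $(-1)^{C_T}=(-1)^{\nu_0+\nu_\pi}$. Since $(-1)^{\nu_c}=\sgn[Z_T(c,0)Z_T(c,\pi)]$, this is \eqref{eq:parity}.
\end{proof}

Taking the holonomy around a fundamental domain is also the method of \cite{FGB}, where the input consists of rotation eigenvalues. Unlike \eqref{eq:parity}, formula \eqref{eq:quaternion} distinguishes $C_T=-1$ from $C_T=1$.

\begin{remark}
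The nonvanishing hypothesis of \cite{Du} fails at all large times if $Q_2/T$ converges in probability to a constant $J_2\ne0$. Indeed, $X_T(0,\theta)=\E[\sin(\theta Q_2)]$, so $X_T(0,s/T)\to\sin(sJ_2)$, which takes both signs for $s>0$. This applies to the rates used in \cite{Du}, for which $J_2=0.14$.
\end{remark}

\section{Fair counters and the Chern--Lee--Yang correspondence}
\label{sec:fair}

\begin{definition}
A network is a \emph{fair counter} if, conditional on the number $N_T$ of rotating jumps up to time $T$, their rotations are independent and uniformly distributed on $\{R_x(\alpha),R_y(\theta)\}$.
\end{definition}

Any Markov chain with marked edges gives a fair counter when each marked edge is split into two parallel edges of equal rate. So does any pair of identical one-way loops with a common vertex and a symmetric initial distribution.

The function $f_T(z)=\E[z^{N_T}]$ is entire, because $N_T$ is dominated by a Poisson variable of mean $k_{\max}T$. It is positive on $[0,\infty)$, because $f_T(0)\ge e^{-k_{\max}T}$. Averaging over the rotations gives
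\begin{equation}
m_T=f_T(K)e_z,\qquad
K=\frac{R_x(\alpha)+R_y(\theta)}2=
\begin{pmatrix}b&0&v\\0&a&-u\\-v&u&a+b-1\end{pmatrix},
\label{eq:K}
\end{equation}
where $a=\cos^2\frac\alpha2$, $b=\cos^2\frac\theta2$, $u=\frac12\sin\alpha$ and $v=\frac12\sin\theta$.

\subsection{Reduction to the boundary of a triangle}

In this subsection $f$ is any real entire function that is positive on $[0,1]$, and $m=f(K)e_z=(X,Y,Z)$. The relations \eqref{eq:reflections} still hold. In addition, the reflection $(X,Y,Z)\mapsto(-Y,-X,Z)$ conjugates $K(\alpha,\theta)$ to $K(\theta,\alpha)$. The torus therefore consists of eight equivalent copies of the triangle
\[
\Delta=\{0\le\theta\le\alpha\le\pi\},
\]
each contributing equally to \eqref{eq:degree}. Put $e_\pm=(1,\pm1,0)/\sqrt2$. The following positivity property is what turns a congruence into an equality.

\begin{lemma}
\label{lem:avoid}
The vector $m$ has no zero in the interior of $\Delta$. At no point of $\Delta$ is it a negative multiple of $e_+$.
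\end{lemma}

\begin{proof}
In the interior we have $0<a<b<1$ and $u,v>0$. The characteristic polynomial of $K$ is
\[
(\lambda-a)(\lambda-b)(\lambda-a-b+1)+u^2(\lambda-b)+v^2(\lambda-a).
\]
It is negative at $a$ and positive at $b$, so it has a root $\lambda\in(a,b)$. The corresponding left eigenvector
\[
\xi=\Bigl(\frac v{b-\lambda},\ \frac u{\lambda-a},\ 1\Bigr)
\]
has positive entries, and $\xi\cdot m=f(\lambda)\,\xi\cdot e_z=f(\lambda)>0$. This proves both claims in the interior. On the three sides, symmetry forces $X=0$, $Y=0$ or $X=-Y$, and each of these excludes nonzero multiples of $e_+$.
\end{proof}

We now compute $m$ on the three sides. Two nested discs will appear:
\[
D_1=\{|2z-1|<1\}\ \subset\ D_2=\{|3z-1|<2\}.
\]

\paragraph{The side $\theta=0$.}
Here $K$ multiplies $Z-\ii Y$ by $a+\ii u$, so
\begin{equation}
Z-\ii Y=f\bigl(\tfrac12(1+e^{\ii\alpha})\bigr).
\label{eq:bottom}
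\end{equation}
Thus $m$ vanishes on this side exactly when $f$ has a zero on $\partial D_1$. Otherwise $\mu_0$ is the number of zeros of $f$ in $D_1$. This number is even, since none of those zeros is real.

\paragraph{The side $\alpha=\pi$.}
Here $(\sin\frac\theta2,0,\cos\frac\theta2)$ is a left null vector of $K$, so
\begin{equation}
X\sin\tfrac\theta2+Z\cos\tfrac\theta2=f(0)\cos\tfrac\theta2>0
\qquad(0\le\theta<\pi).
\label{eq:right}
\end{equation}
The only possible zero is at the corner, where $m(\pi,\pi)=f(-1)e_z$. Suppose that $f(-1)\ne0$, and set $\varepsilon=0$ if $f(-1)>0$ and $\varepsilon=1$ if $f(-1)<0$. By \eqref{eq:right} the angle $\psi$ can be chosen to start at $0$, and it then satisfies $|\psi-\theta/2|<\pi/2$ for $\theta<\pi$. It ends in $[0,\pi]$, so $\nu_\pi=\varepsilon$.

\paragraph{The diagonal.}
Put $t=\sin^2\frac\alpha2\in[0,1]$ and $\rho=\sqrt{2t(1-t)}$, and write $m=We_-+Ze_z$. In the basis $(e_-,e_z)$, the matrix $K$ acts as
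\[
\begin{pmatrix}1-t&\rho\\-\rho&1-2t\end{pmatrix}.
\]
Its eigenvalues $\lambda,\lambda'$ have sum $2-3t$ and product $1-t$. They equal $1-\frac32t\pm\frac12\sqrt{9t^2-8t}$ and satisfy
\begin{equation}
(1-3\lambda)(1-3\lambda')=4 .
\label{eq:pairing}
\end{equation}
For $0\le t\le\frac89$, let $\lambda$ be the eigenvalue that traverses the upper half of $\partial D_2$ from $1$ to $-\frac13$, so that $\lambda'=\bar\lambda$. For $\frac89\le t\le1$, let $\lambda$ be the one that decreases from $-\frac13$ to $-1$, so that $\lambda'$ increases from $-\frac13$ to $0$. Newton interpolation, with the divided difference $f[\lambda,\lambda']$, gives
\begin{equation}
W=\rho\,f[\lambda,\lambda'],\qquad
Z=f(\lambda)+(1-2t-\lambda)\,f[\lambda,\lambda'].
\label{eq:diagonal}
\end{equation}
For $0<t<1$, it follows that $m=0$ exactly when both $\lambda$ and $\lambda'$ are zeros of $f$. At $t=\frac89$ this means a multiple zero at $-\frac13$.

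\begin{lemma}
\label{lem:stokes}
Suppose that $m$ has no zero on $\T^2$. Let $\pi w$ be the increment of $\arg(Z+\ii W)$ along the diagonal from $t=0$ to $t=1$. Then $n=m/\|m\|$ has degree
\begin{equation}
C=2\mu_0+\varepsilon-2w .
\label{eq:stokes}
\end{equation}
\end{lemma}

\begin{proof}
On $\Sph^2\setminus\{-e_+\}$ the area form is $\dd\mathcal A$, where
\[
\mathcal A=\frac{e_+\cdot(n\times\dd n)}{1+e_+\cdot n}
\]
is the usual monopole potential. By Lemma~\ref{lem:avoid}, its pullback is smooth on all of $\Delta$. On the three sides it equals
\[
\frac{\dd\phi}{\sqrt2-\sin\phi},\qquad
\frac{\dd\psi}{\sqrt2+\sin\psi},\qquad
\dd\arg(Z+\ii W),
\]
respectively. The first form integrates to $2\pi$ over a full turn, and $\phi$ makes $\mu_0/2$ full turns. The second integrates to $\pi/2$ over $[0,\pi]$, and $\psi$ runs from $0$ to $\pi\varepsilon$. The oriented boundary traverses the diagonal backwards. Stokes' theorem gives $\frac18\cdot4\pi C=\pi\mu_0+\frac\pi2\varepsilon-\pi w$.
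\end{proof}

\subsection{Main theorem: the integer Chern number from Lee--Yang zeros}

Zeros are counted with multiplicity. Let $-x_1,-x_2,\dots$ be the negative zeros of $f_T$, with $0<x_1\le x_2\le\cdots$, and define
\begin{align*}
\ell_i&=\#\{j>i:(1+3x_i)(1+3x_j)<4\},\\
\Nodd&=\#\{i:\ell_i\text{ is odd}\},\\
\Ncr&=\#\{\text{zeros of $f_T$ in }D_2\setminus\overline{D_1}\text{ with }\im z>0\}.
\end{align*}
These numbers involve only the finitely many zeros in the unit disc.

\begin{theorem}[Chern--Lee--Yang correspondence]
\label{thm:main}
For a fair counter, the time $T$ is critical if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $f_T(-1)=0$;
\item[(ii)] $f_T$ has a nonreal zero on $\partial D_1\cup\partial D_2$;
\item[(iii)] $(1+3x_i)(1+3x_j)=4$ for some $i<j$.
\end{enumerate}
At every other time,
\[
C_T=-\varepsilon-4\Ncr-4\Nodd,
\qquad
\varepsilon=\frac{1-\sgn f_T(-1)}2 .
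\]
\end{theorem}

\begin{proof}
The criterion follows from Lemma~\ref{lem:avoid} and \eqref{eq:bottom}--\eqref{eq:diagonal}.

Suppose that $T$ is not critical. Let $M$ be the number of indices with $x_j<1$, so that $\varepsilon\equiv M\pmod2$. Perturb the factors $z+x_j$ of $f_T$ with $j\le M$ slightly, so that these $x_j$ become distinct and different from $\frac13$. The resulting function $f$ is real, entire and positive on $[0,1]$. Since (i)--(iii) fail, a small enough perturbation keeps the gap open and changes neither side of the formula. Let $M_*$ be the number of indices with $x_j<\frac13$. By Lemma~\ref{lem:stokes}, it remains to compute $w$.

Taking real parts in \eqref{eq:diagonal} gives $\re f(\lambda)=Z+h(t)W$, where
\[
h(t)=\frac t{2\rho}\quad\bigl(0<t\le\tfrac89\bigr),
\qquad
h(t)=\frac\rho{1-t-\lambda}\quad\bigl(\tfrac89\le t\le1\bigr).
\]
The second expression uses $(\lambda-1+t)(\lambda-1+2t)=-\rho^2$. With $h(0)=0$, the function $h$ is continuous on $[0,1]$. The paths $Z+shW+\ii W$ with $0\le s\le1$ avoid the origin, and they have common endpoints because $W=0$ at $t=0,1$. Hence $\pi w$ is also the increment of the argument of
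\[
\zeta(t)=\re f(\lambda)+\ii W ,
\]
which we normalize by $\arg\zeta(0)=0$.

For $0<t<\frac89$ we have $W=\rho\,\im f(\lambda)/\im\lambda$. Thus $\zeta$ and $f(\lambda)$ have equal real parts and imaginary parts of the same sign, and their continuous arguments differ by less than $\pi/2$. The disc $D_2$ contains $\mu_0+2\Ncr+M_*$ zeros of $f$. The argument principle, conjugation symmetry and $f(-\frac13)\ne0$ give
\begin{equation}
\bigl|\arg\zeta(\tfrac89)-\pi(\mu_0+2\Ncr+M_*)\bigr|<\frac\pi2 .
\label{eq:arc}
\end{equation}

For $\frac89\le t\le1$, the path $\zeta$ meets the imaginary axis exactly when $\lambda=-x_j$ with $M_*<j\le M$. At that point its real part changes sign from $(-1)^{j-1}$ to $(-1)^j$. Its imaginary part is $\rho f(\lambda')/(\lambda'-\lambda)$. By \eqref{eq:pairing}, this has sign $(-1)^{q_j}$, where
\[
q_j=\#\{i<j:(1+3x_i)(1+3x_j)<4\}
\]
is the number of zeros of $f$ in $(\lambda',0)$. The crossing is therefore counterclockwise if $(-1)^{j-1+q_j}=1$ and clockwise otherwise. For $j\le M_*$, the same definition gives $q_j=j-1$, and hence $(-1)^{j-1+q_j}=1$. Combining the crossings with \eqref{eq:arc}, we obtain
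\[
w=\mu_0+2\Ncr+\sum_{j=1}^M(-1)^{j-1+q_j}.
\]

Now use $(-1)^{q}=1+2\sum_{i=1}^q(-1)^i$ and exchange the order of summation:
\[
\sum_{j=1}^M(-1)^{j-1+q_j}
=\varepsilon-2\sum_i\sum_{j=i+1}^{i+\ell_i}(-1)^{i+j}
=\varepsilon+2\Nodd .
\]
Substitution in \eqref{eq:stokes} completes the proof.
\end{proof}

The exchange of the two angles gives a fair counter a fourfold rotation symmetry. The residue $-\varepsilon\bmod4$ is therefore of the kind described in \cite{FGB}. The multiple of four is the part that symmetry does not determine.

\begin{corollary}
\label{cor:bound}
For every fair counter, $-1-4e\,k_{\max}T\le C_T\le0$ whenever the gap is open.
\end{corollary}

\begin{proof}
The sum $\Ncr+\Nodd$ is at most the number of zeros in the unit disc. By Jensen's formula on $|z|=e$, that number is at most $\log[f_T(e)/f_T(0)]\le(e-1)k_{\max}T+k_{\max}T$.
\end{proof}

\begin{corollary}
The modulus in Theorem~\ref{thm:mod4} is optimal: the same four winding numbers occur with $C_T=0$ and with $C_T=-4$.
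\end{corollary}

\begin{proof}
Take the chain $2\to1\to0$, started at $2$, with total rates $2$ and $1$. Split each step equally between an $R_x$ edge and an $R_y$ edge. Then $f_T(z)=[e^{-T}+(1-e^{-T})z]^2$, so $x_1=x_2=1/(e^T-1)$, and the critical times are $\log2$ and $\log4$. At all other times $\mu_0=\nu_0=0$ and $\mu_\pi=\nu_\pi=\varepsilon=0$. Theorem~\ref{thm:main} gives $C_T=0$ before $\log4$ and $C_T=-4$ afterwards.
\end{proof}

\section{Long-time results for the five-state network}
\label{sec:long}

In the one-way network, merge state $1$ with $3$ and state $2$ with $4$. The merged process is a three-cycle with rates $2,1,1$. The loop used by each excursion, including one in progress at time $0$, is chosen by a fair coin independent of the merged process. The network is thus a fair counter with $N_T=Q_1+Q_2$ and
\begin{equation}
f_T(z)=\mathbf 1^{\mathsf T}e^{TL(z)}p,
\qquad
L(z)=\begin{pmatrix}-2&0&z\\2&-1&0\\0&1&-1\end{pmatrix},
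\qquad
p=\frac15\begin{pmatrix}1\\2\\2\end{pmatrix}.
\label{eq:tilted}
\end{equation}
We index the components by $0,1,2$.

\subsection{Location of the zeros}

The next proof is a version of the standard interlacing argument for real-rooted polynomials; see \cite{Branden}.

\begin{lemma}
\label{lem:real}
All zeros of $f_T$ are real and negative. Each bounded time interval contains only finitely many critical times.
\end{lemma}

\begin{proof}
Fix $z$ with $\delta=\arg z\in(0,\pi)$. Call a vector $y\in\mathbb C^3$ ordered if its entries are nonzero and have arguments satisfying
\[
\varphi_2\le\varphi_1\le\varphi_0\le\varphi_2+\delta .
\]
The vector $p$ is ordered, and positive diagonal matrices preserve this property. So does each of the operations
\[
y_1\mapsto y_1+sy_0,\qquad y_2\mapsto y_2+sy_1,\qquad y_0\mapsto y_0+szy_2\qquad(s\ge0),
\]
since it moves one argument toward the next one in the chain. The entries of an ordered vector lie in a sector of opening less than $\pi$, so their sum is nonzero.

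By the Lie product formula applied to \eqref{eq:tilted}, $f_T$ is therefore a locally uniform limit of polynomials without zeros in the upper half-plane. Hurwitz's theorem and conjugation symmetry show that all its zeros are real. They are negative because $f_T>0$ on $[0,\infty)$.

Next fix $T_0$, and choose $R>1$ such that $f_{T_0}$ has no zero on $|z|=R$. For $T$ near $T_0$, consider
\[
f_T(-1)\prod_{i<j,\ x_j<R}\bigl[(1+3x_i)(1+3x_j)-4\bigr].
\]
The product is a symmetric polynomial in the zeros inside the circle. Their power sums are contour integrals of $z^kf_T'/f_T$, so the whole expression is analytic in $T$. By Theorem~\ref{thm:main}, it vanishes exactly at the critical times. The accumulation points of critical times thus form an open and closed subset of $[0,\infty)$. This subset does not contain $0$, since $m_0=e_z$, so it is empty.
\end{proof}

For $\omega\ge0$, define $r\ge0$ and an increasing analytic function $x(\omega)$ by
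\begin{equation}
\omega^2=2r+3r^2,\qquad x(\omega)=r(1+2r)^2 .
\label{eq:param}
\end{equation}
Let $\omega_*$ and $\omega_\dagger$ be determined by $x(\omega_*)=\frac13$ and $x(\omega_\dagger)=1$.

\begin{lemma}
\label{lem:zeros}
There is a smooth function $\beta$ on $[0,\infty)$, independent of $T$, with the following property. Put $\Psi_T(\omega)=(\omega T+\beta(\omega))/\pi$. For large $T$ and $1\le j\le\Psi_T(\omega_\dagger)+2$, we have $x_j=x(\omega_j)$ with
\[
\Psi_T(\omega_j)=j+O(e^{-T}),
\]
uniformly in $j$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $L=L(z)$ is $P(s)=(s+2)(s+1)^2-2z$. Direct calculation gives
\[
\mathbf 1^{\mathsf T}L=(z-1)(0,0,1),\qquad
Lp=\tfrac25(z-1)(1,0,0)^{\mathsf T},\qquad
[(s-L)^{-1}]_{20}=\frac2{P(s)} .
\]
For $z\ne1$ we may write $e^{TL}=L(L^{-2}e^{TL})L$. When the roots of $P$ are simple, it follows that
\[
f_T(z)=\frac45(1-z)^2\sum_{P(s)=0}\frac{e^{sT}}{s^2P'(s)} .
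\]
For $z=-x(\omega)$ with $\omega>0$, the roots are $s_\pm=r-1\pm\ii\omega$ and $s_0=-2-2r$, as one checks from the coefficients. Moreover, $P'(s_+)=2\ii\omega(s_+-s_0)$ and $P'(s_0)=|s_+-s_0|^2$. Hence $f_T(-x(\omega))$ is a smooth positive multiple of
\begin{equation}
\sin\bigl(\omega T+\beta(\omega)\bigr)
+\frac{\omega\,|s_+|^2}{s_0^2\,|s_+-s_0|}\,e^{-(1+3r)T},
\label{eq:sine}
\end{equation}
where $\beta=-\arg[s_+^2(s_+-s_0)]$ and $\beta(0)=0$.

On $[0,\omega_\dagger+1]$ we have $\Psi_T'=T/\pi+O(1)$, so $\Psi_T$ is a coordinate for large $T$. In this coordinate, \eqref{eq:sine} is $\sin\pi\Psi_T$ plus a term whose $C^1$ norm is $O(e^{-T})$. Away from the right endpoint, it has one simple zero within $O(e^{-T})$ of each integer, and no other zeros. The zero near the integer $0$ is $\omega=0$ itself, which does not correspond to a zero of $f_T$.
\end{proof}

\subsection{Linear growth and infinitely many transitions}

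The pairing condition defines a smooth map $\tau:[0,\omega_*]\to[\omega_*,\omega_\dagger]$ by
\begin{equation}
\bigl(1+3x(\omega)\bigr)\bigl(1+3x(\tau(\omega))\bigr)=4 .
\label{eq:tau}
\end{equation}
Appendix~\ref{app:curvature} shows that $\tau''<0$ on the whole closed interval.

We use two classical estimates. The first is van der Corput's inequality \cite[Theorem~2.2]{GK}. If $F$ is real and $C^2$ on an interval of length at most $N$, where $N\ge1$, and $0<\Lambda\le|F''|\le A\Lambda$ there, then the sum over the integers of that interval satisfies
\begin{equation}
\sum_k e^{2\pi\ii F(k)}=O_A\bigl(N\Lambda^{1/2}+\Lambda^{-1/2}\bigr).
\label{eq:vdc}
\end{equation}
The second is the Erd\H os--Tur\'an inequality \cite[Chapter~1]{Montgomery}. For real numbers $F_1,\dots,F_N$, an interval $I\subset[0,1)$ and an integer $H\ge1$, the number of fractional parts $\{F_k\}$ in $I$ is
\begin{equation}
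N|I|+O\Bigl(\frac NH+\sum_{h=1}^H\frac1h\Bigl|\sum_{k=1}^Ne^{2\pi\ii hF_k}\Bigr|\Bigr),
\label{eq:et}
\end{equation}
with an absolute implied constant.

\begin{theorem}[Linear growth]
\label{thm:growth}
For the stationary one-way network, the critical times form a locally finite set. Outside this set, $C_T=-\varepsilon-4\Nodd$ and
\[
C_T=-\frac{2\omega_*}\pi\,T+O(T^{2/3})\qquad(T\to\infty).
\]
The parity of $C_T$ changes infinitely often. In addition, at infinitely many transitions the gap closes at a point with $0<\alpha=\theta<\pi$.
\end{theorem}

\begin{proof}
Local finiteness and the exact formula follow from Lemma~\ref{lem:real} and Theorem~\ref{thm:main}. By Lemma~\ref{lem:zeros}, the number of indices with $x_i<\frac13$ is
\[
M_*=\frac{\omega_*T}\pi+O(1).
\]
For $i>M_*$ we have $\ell_i=0$. For $i\le M_*$ we have
\[
\ell_i=\#\{j\ge1:\omega_j<\tau(\omega_i)\}-i .
\]
Put $y=\Psi_T\circ\tau\circ\Psi_T^{-1}$ on $[0,\Psi_T(\omega_*)]$. Since $\frac\pi T\Psi_T$ differs from the identity by $O(1/T)$ in $C^2$,
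\[
y'=O(1),\qquad y''=\frac\pi T\Bigl(\tau''\circ\Psi_T^{-1}+O(1/T)\Bigr).
\]
For large $T$, it follows that $|y''|$ lies between two fixed positive multiples of $1/T$.

For $i<M_*$, Lemma~\ref{lem:zeros} gives $\ell_i=\lfloor y(i)\rfloor-i$, unless $y(i)$ lies within $O(e^{-T})$ of an integer. Put $F(s)=(y(s)-s)/2$. Then $\ell_i$ is odd exactly when $\{F(i)\}\in[\frac12,1)$, except possibly when $\{F(i)\}$ lies within $O(e^{-T})$ of $0$, $\frac12$ or $1$.

Applying \eqref{eq:vdc} to $hF$ gives
\[
\sum_{1\le i<M_*}e^{2\pi\ii hF(i)}=O\bigl(\sqrt{hT}\bigr)\qquad(h\ge1).
\]
The error in \eqref{eq:et} is therefore $O(T/H+\sqrt{HT})$, which is $O(T^{2/3})$ for $H=\lfloor T^{1/3}\rfloor$. Apply this both to $[\frac12,1)$ and to the short exceptional intervals. We obtain
\[
\Nodd=\tfrac12M_*+O(T^{2/3})=\frac{\omega_*T}{2\pi}+O(T^{2/3}),
\]
which proves the asymptotic formula.

Setting $\omega=\omega_\dagger$ in \eqref{eq:sine} shows that $f_T(-1)$ changes sign infinitely often, and so does $(-1)^{C_T}$. Finally, the zeros depend continuously on $T$, so $\Nodd$ is locally constant except where condition (iii) of Theorem~\ref{thm:main} holds. Since $\Nodd\to\infty$, it jumps at infinitely many such times. Each jump changes $C_T$, and by \eqref{eq:diagonal} it is accompanied by a zero of $m_T$ on the open diagonal.
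\end{proof}

By \eqref{eq:param}, this proves \eqref{eq:growth}. The constants are $r_*\approx0.180$ and $2\omega_*/\pi\approx0.43$. Corollary~\ref{cor:bound} shows that no fair counter has a higher order of growth.

\subsection{Nonzero reverse rates}

Arbitrarily many sectors also occur when both cycle affinities are finite.

\begin{corollary}
\label{cor:open}
For every $N$, there is a nonempty open set of strictly positive rates $(k_{1,\pm},k_{2,\pm})$ for which the figure-eight network has noncritical times $T_1<\dots<T_N$ with $0>C_{T_1}>\dots>C_{T_N}$ and with alternating parities.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:growth} provides such times for the one-way network. At each of them, $m_T$ depends continuously on the rates, uniformly on $\T^2$. A small change of rates therefore preserves these finitely many gaps and degrees.
\end{proof}

For identical loops, a modest bias already forces infinitely many gap closings.

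\begin{proposition}
\label{prop:reversible}
Let $k_{1,\pm}=k_{2,\pm}=k_\pm>0$. Then $(-1)^{C_T}=\sgn Z_T(\pi,\pi)$ whenever the gap is open. If $k_+/k_-\ge\frac54$, then $Z_T(\pi,\pi)$ changes sign infinitely often.
\end{proposition}

\begin{proof}
Exchanging the loops gives $Z_T(0,\pi)=Z_T(\pi,0)$, so the first claim follows from Theorem~\ref{thm:mod4}.

Rescale time so that $k_++k_-=1$. Then $\sigma=k_+k_-\le\frac{20}{81}$. Merging states as in \eqref{eq:tilted} gives
\[
Z_T(\pi,\pi)=\mathbf 1^{\mathsf T}e^{TL_-}p,
\qquad
L_-=\begin{pmatrix}-2&k_-&-k_+\\2k_+&-1&k_-\\-2k_-&k_+&-1\end{pmatrix}.
\]
In the variable $\xi=s+1$, the characteristic polynomial is $\xi^3+\xi^2-5\sigma\xi+2-7\sigma$. Its discriminant is $4(125\sigma^3-167\sigma^2+151\sigma-29)$, which increases with $\sigma$ and equals $-4\cdot8369/81^3$ at $\sigma=\frac{20}{81}$. Thus exactly one root is real.

The cubic is positive at $\xi=-1$, so the real eigenvalue satisfies $s_0<-2$. Since the trace is $-4$, the nonreal pair $s_\pm$ has real part greater than $-1$. Write $Z_T(\pi,\pi)=c_0e^{s_0T}+\re(c_+e^{s_+T})$. Its value and derivative at $T=0$ are $1$ and $-\frac45$. Since $s_0\ne-\frac45$, we have $c_+\ne0$, and the oscillating term dominates at large times.
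\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} separates two mechanisms in the one-way network. When a single zero passes through $-1$, the gap closes at $(\pi,\pi)$ and the parity changes. This is the type of transition observed in \cite{Du}, and its total contribution to $C_T$ is always $0$ or $-1$. The second mechanism requires two zeros to satisfy $(1+3x_i)(1+3x_j)=4$. It closes the gap on the diagonals and is not detected by the parity statistics or the four winding numbers. All of the linear growth comes from this second mechanism.

A stationary process must be driven to show either effect. Suppose that detailed balance holds with stationary distribution $p$, and that reverse jumps carry inverse rotations. Then $\mathbb L$ is self-adjoint for the inner product $\sum_ig_i\cdot g_i'/p_i$. For a stationary start, $Z_T=\langle g(0),e^{T\mathbb L}g(0)\rangle>0$ on the whole torus, so $C_T=0$ at all times.

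The results differ in scope. Theorem~\ref{thm:mod4} covers all networks. Theorem~\ref{thm:main} requires a fair counter, so it does not cover the particular rates simulated in \cite{Du}. Corollary~\ref{cor:open} concerns finite time horizons, and Proposition~\ref{prop:reversible} does not show that the gap reopens on the whole torus between successive sign changes. We have not determined whether $C_T$ can be unbounded for a fixed figure-eight network with positive reverse rates.

\section{Conclusion}

For an arbitrary network, the reflection-fixed circles determine the Chern number of the spin counter modulo four, and their winding numbers determine no finer residue. For fair counters, the full integer is an explicit count of Lee--Yang zeros and of pairs of zeros. In the one-way five-state network this count gives $C_T\sim-(2\omega_*/\pi)T$. Observation time alone thus carries a fixed stationary process through infinitely many distinct Chern numbers.

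\appendix
\section{Curvature of the pairing curve}
\label{app:curvature}

We prove that the function $\tau$ in \eqref{eq:tau} satisfies $\tau''<0$ on $[0,\omega_*]$. Put $G=1+3x$ and $\Phi=\log G$, with primes denoting derivatives in $\omega$. Differentiating $\Phi(\omega)+\Phi(\tau)=\log4$ twice gives
\[
\Phi'(\tau)\,\tau''=-\Phi''(\omega)-\Phi''(\tau)\frac{\Phi'(\omega)^2}{\Phi'(\tau)^2},
\qquad \Phi'(\tau)>0 .
\]
At $\omega=0$ the right side equals $-3$, because $x(\omega)=\omega^2/2+O(\omega^4)$. For $\omega>0$ it equals
\[
-\Phi'(\omega)^2\bigl[\kappa(\omega)+\kappa(\tau)-2\bigr],
\qquad \kappa=\frac{GG''}{G'^2}.
\]
It remains to show that the bracket is positive.

By \eqref{eq:param}, $G'=G_r\,\omega/(1+3r)$, where $G_r=\dd G/\dd r=3(1+2r)(1+6r)$. Hence $\kappa=(G/G_r)B(r)$, with
\[
B(r)=\frac{\dd\log G'}{\dd r}
=\frac2{1+2r}+\frac3{(1+3r)(1+6r)}+\frac1{2r}+\frac3{4+6r}.
\]
The function $B$ is decreasing. The identity
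\[
9G-2G_r=1+(6r-1)^2(3r+2)
\]
shows that $G/G_r>\frac29$.

The expression $r(1+2r)^2$ exceeds $\frac13$ at $r=\frac2{11}$ and exceeds $1$ at $r=\frac7{20}$. Thus $r<\frac2{11}$ at $\omega$ and $r<\frac7{20}$ at $\tau(\omega)$. Finally,
\[
B\bigl(\tfrac2{11}\bigr)=\tfrac{22}{15}+\tfrac{363}{391}+\tfrac{11}4+\tfrac{33}{56}>5.7,
\qquad
B\bigl(\tfrac7{20}\bigr)=\tfrac{20}{17}+\tfrac{600}{1271}+\tfrac{10}7+\tfrac{30}{61}>3.5 .
\]
Therefore $\kappa(\omega)+\kappa(\tau)>\frac29\cdot9.2>2$, as required.

\begin{thebibliography}{99}

\bibitem{LLL} L.~S. Levitov, H.~Lee and G.~B. Lesovik, Electron counting statistics and coherent states of electric current, \emph{J. Math. Phys.} \textbf{37}, 4845 (1996).

\bibitem{BN} D.~A. Bagrets and Yu.~V. Nazarov, Full counting statistics of charge transfer in Coulomb blockade systems, \emph{Phys. Rev. B} \textbf{67}, 085316 (2003).

\bibitem{FG} C.~Flindt and J.~P. Garrahan, Trajectory phase transitions, Lee--Yang zeros, and high-order cumulants in full counting statistics, \emph{Phys. Rev. Lett.} \textbf{110}, 050601 (2013).

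\bibitem{YT} H.~Yoshida and K.~Takahashi, Dynamical Lee--Yang zeros for continuous-time and discrete-time stochastic processes, arXiv:2201.00946 (2022).

\bibitem{CS} V.~Y. Chernyak and N.~A. Sinitsyn, Discrete changes of current statistics in periodically driven stochastic systems, \emph{J. Stat. Mech.} L07001 (2010).

\bibitem{RS} J.~Ren and N.~A. Sinitsyn, Braid group and topological phase transitions in nonequilibrium stochastic dynamics, \emph{Phys. Rev. E} \textbf{87}, 050101(R) (2013).

\bibitem{Du} Y.~Du, Non-Abelian spin counting of ordered stochastic trajectories: Reentrant finite-time Chern numbers, arXiv:2608.23533 (2026).

\bibitem{HPB} T.~L. Hughes, E.~Prodan and B.~A. Bernevig, Inversion-symmetric topological insulators, \emph{Phys. Rev. B} \textbf{83}, 245132 (2011).

\bibitem{FGB} C.~Fang, M.~J. Gilbert and B.~A. Bernevig, Bulk topological invariants in noninteracting point group symmetric insulators, \emph{Phys. Rev. B} \textbf{86}, 115112 (2012), arXiv:1207.5767.

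\bibitem{Schulte} M.~Schulte, On time-reversal equivariant Hermitian operator valued maps from a 2D-torus phase space, arXiv:1508.02605 (2015).

\bibitem{KB} A.~Kushkuley and Z.~Balanov, \emph{Geometric Methods in Degree Theory for Equivariant Maps}, Lecture Notes in Mathematics 1632, Springer (1996).

\bibitem{BZD} J.~C. Budich, P.~Zoller and S.~Diehl, Dissipative preparation of Chern insulators, \emph{Phys. Rev. A} \textbf{91}, 042117 (2015), arXiv:1409.6341.

\bibitem{Branden} P.~Br\"and\'en, Unimodality, log-concavity, real-rootedness and beyond, in \emph{Handbook of Enumerative Combinatorics}, CRC Press (2015).

\bibitem{GK} S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press (1991).

\bibitem{Montgomery} H.~L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, American Mathematical Society (1994).

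\end{thebibliography}

\end{document}
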